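# Spectral non-concentration near the top by splicing closed walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraczyk, Hayes, Sudan and Zhao proved that the spectral distribution of a large connected bounded-degree graph, or of an infinite unimodular random graph, cannot concentrate near the top of the spectrum. We give a short, self-contained proof of their theorem, including all its quantitative forms. The proof splices two closed walks into one, bounds a geometric sum, and averages over the root. It treats finite and infinite graphs together and uses no nets, interlacing or von Neumann dimension. It also extends the theorem to stationary random graphs, which those authors left as an open problem.

## 1. Introduction

### Setting

Throughout, $G$ is a connected graph with maximum degree at most $\Delta$, where $\Delta\ge2$, and with edge weights in $[w_{\min},w_{\max}]\subset(0,\infty)$. Put
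$$D=\Delta w_{\max}/w_{\min}\ge 2 .$$
The ball $B(v,r)$ is the set of vertices within graph distance $r$ of $v$. Degrees and distances ignore the weights.

The weighted adjacency operator $A$ on $\ell^2(V(G))$ is self-adjoint, and $\|A\|\le\Delta w_{\max}$. By the spectral theorem, each vertex $v$ has a probability measure $\mu_v$ on $[-\|A\|,\|A\|]$ such that
$$\int f\,d\mu_v=f(A)(v,v)\qquad\text{for every polynomial } f .$$
The *spectral distribution* of a random rooted graph $(G,o)$ is $\mu_G=\mathbb E\,\mu_o$.

A random rooted graph is *unimodular* [AL] if every nonnegative Borel function $F$ of doubly rooted weighted graphs satisfies
$$\mathbb E\sum_v F(G,o,v)=\mathbb E\sum_v F(G,v,o). \tag{1}$$
A finite graph is always given a uniformly random root. Then (1) is an exchange of two finite sums, and $\mu_G$ is the empirical distribution of the eigenvalues.

Write $n$ for the number of vertices, with $n=\infty$ and $1/n=0$ for infinite graphs. We call $G$ a *$c$-expander* if, almost surely, every finite vertex set $S$ with $|S|\le n/2$ has at least $c|S|$ neighbours outside $S$.

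### The theorem

**Theorem 1.** *Let $G$ be a finite graph or an infinite unimodular random graph, as above. Let $x\ge0$ and $0<\theta<1$, and suppose that $\mu_G(x,\infty)\le 2^{-8/\theta}$. Then*
$$\mu_G[(1-\theta)x,x]\le\max\left\{\frac{60}{\log_D(1/\theta)},\ \frac{20}{n}\right\}. \tag{a}$$
*If $G$ is also a $c$-expander with $0<c\le1$, then*
$$\mu_G[(1-\theta)x,x]\le 40\max\left\{\theta^{c/(5\ln D)},\ \frac1n\right\}. \tag{b}$$

The main theorem of Fraczyk, Hayes, Sudan and Zhao [FHSZ, Theorem 1.2] says that for every $\varepsilon>0$ there are $\theta,\delta>0$, depending only on $\varepsilon,\Delta,w_{\min},w_{\max}$, such that for $x>0$,
$$n\ge1/\delta\ \text{ and }\ \mu_G(x,\infty)\le\delta\quad\Longrightarrow\quad\mu_G[(1-\theta)x,x]\le\varepsilon .$$
This follows from (a) with $\theta=D^{-60/\varepsilon}$ and $\delta=\min\{2^{-8/\theta},\varepsilon/20\}$.

Their quantitative theorems assume $\mu_G(x,\infty)\le D^{-10/\theta}$, which implies our hypothesis.

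* Their Theorems 2.1 and 2.3 give the bound $O(1/\log_D(1/\theta))$ when $n\ge\log_D(1/\theta)$. This follows from (a).
* Their Theorems 2.2 and 2.4 give the bound $O(\theta^{c/(40\ln D)})$ for $c$-expanders with $n\ge2\theta^{-c/(10\ln D)}$. This follows from (b), with a better exponent.

Their two remaining results of this kind concern regular non-amenable graphs. We recover them in Section 3.

### Previous work

Jiang, Tidor, Yao, Zhang and Zhao [JTYZZ] proved that the second eigenvalue of a connected bounded-degree graph has multiplicity $O(n/\log\log n)$. The proof in [FHSZ] follows their strategy:

1. Discard the vertices around which a large ball has top eigenvalue above $x$, bounding their density by means of a separated subset.
2. Construct a sparse net.
3. Show that deleting the net lowers the top eigenvalue of each remaining ball.
4. Bound the moments of the remaining graph by these local eigenvalues.
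5. Restore the deleted vertices by interlacing.

For infinite graphs, [FHSZ] select the separated set and the net by local randomized algorithms, the latter using Voronoi cells. They also prove an interlacing theorem, using polar decomposition and von Neumann dimension. Expanders need a second construction of nets.

Balla and Bucić [BB] refined the deletion-and-interlacing method for the second eigenvalue of finite graphs, and obtained bounds in terms of the sizes of balls. McKenzie, Rasmussen and Srivastava [MRS] proved a stronger multiplicity bound for the normalized adjacency matrix. Bordenave [Bo] proved logarithmic bounds throughout the spectrum for unimodular graphs that satisfy an additional geometric condition. To my knowledge, the argument of [FHSZ] is the only earlier proof of their theorem in full generality. The order $1/\log(1/\theta)$ in (a) is optimal, by a construction of Haiman, Schildkraut, Zhang and Zhao [HSZZ].

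### What is new

We replace the five steps by one deterministic inequality, valid at every vertex of every graph.

**Theorem 2.** *Let $\rho\ge\max\{\|A\|,w_{\min}\}$ and $K=\rho/w_{\min}$. Let $x\ge0$ and $0<\theta<1$, and let $r\ge0$ be an integer with $\sum_{j=1}^rK^{2j}\le1/\theta$. Then every vertex $o$ satisfies*
$$\sum_{v\in B(o,r)}\mu_v[(1-\theta)x,x]\ \le\ 16+4\cdot2^{8/\theta}\,\mu_o(x,\infty).$$

In a finite connected graph the top eigenvalue $\lambda_1$ is simple, that is, $\sum_v\mu_v(\{\lambda_1\})=1$. Theorem 2 is a local and approximate version of this fact. Averaging it over the root gives Theorem 1, and this is the only use of unimodularity. A different average handles stationary random graphs (Section 4).

Some ingredients have precedents. Cutting a walk at a first visit is classical renewal theory; see [W, Chapter I]. Paying for a detour along a shortest path and back is the idea behind [JTYZZ, Lemma 4.3]. For random-walk Laplacians, bounds on spectral measures in terms of volumes of balls appear in [LOG]. We use no result from these sources.

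## 2. The proof

### Step 1. Splicing closed walks

In this step a *walk* may either cross an edge or stay in place at each move. Let $M$ be a nonnegative matrix indexed by $V(G)$ and supported on the edges and the diagonal. The *weight* of a walk $(v_0,\dots,v_k)$ of length $k$ is $\prod_{i=1}^k M(v_{i-1},v_i)$. For $m\ge1$, let
$$g_m(v)=\sum_{k=0}^{m-1}M^k(v,v).$$
This is the total weight of the closed walks at $v$ of length less than $m$. The walk of length zero shows that $g_m(v)\ge1$.

**Lemma 3.** *Let $K\ge1$, and suppose that $M(u,v)\ge1/K$ whenever $u$ and $v$ are adjacent. If $\sum_{j=1}^rK^{2j}\le m$, then every vertex $o$ satisfies*
$$g_m(o)\sum_{v\in B(o,r)}g_m(v)\ \le\ 2m\,g_{4m}(o).$$

*Proof.* The left side is the total weight of the pairs $(\alpha,\beta)$, where $\alpha$ is a closed walk at $o$, $\beta$ is a closed walk at some $v\in B(o,r)$, and both have length less than $m$. The weight of a pair is the product of its two weights. We splice each pair into one closed walk $\omega$ at $o$. Its length will be less than $2m+2r$, which is at most $4m$ because $r\le m$.

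*Case 1: $\beta$ visits $o$.* Write $\beta=\beta_1\beta_2$, where $\beta_1$ ends at the first visit to $o$ (so $\beta_1$ has length zero if $v=o$). Set
$$\omega=\beta_2\,\beta_1\,\alpha .$$
This walk has the same weight as the pair.

The pair is determined by $\omega$ and the length $i\in\{0,\dots,m-1\}$ of $\beta_2$. Indeed, $\beta_2$ consists of the first $i$ moves, $\beta_1$ continues until the first time $\ge i$ at which $\omega$ is at $o$, and $\alpha$ is the rest. So these pairs have total weight at most $m\,g_{4m}(o)$.

*Case 2: $\beta$ avoids $o$.* For each $v$, fix a shortest path $\gamma_v$ from $o$ to $v$. Let $j\in\{1,\dots,r\}$ be its length and $\bar\gamma_v$ its reversal. Set
$$\omega=\gamma_v\,\beta\,\bar\gamma_v\,\alpha .$$
The weight of the pair is at most $K^{2j}$ times the weight of $\omega$.

The pair is determined by $\omega$ and $j$. Indeed, $\alpha$ is the part of $\omega$ after its first return to $o$, and deleting $j$ moves from each end of the other part leaves $\beta$. So these pairs have total weight at most $\sum_{j=1}^rK^{2j}g_{4m}(o)\le m\,g_{4m}(o)$. ∎

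### Step 2. Proof of Theorem 2

We may assume $x\le\rho$. Otherwise, replacing $x$ by $\rho$ leaves the right side unchanged and cannot decrease the left side.

Put $J=[(1-\theta)x,x]$ and $m=\lceil1/\theta\rceil$, so that $(m-1)\theta\le1$ and $m\le2/\theta$. The matrix
$$M=\Big(1-\frac x\rho\Big)I+\frac A\rho$$
satisfies the hypotheses of Lemma 3. By the definition of $\mu_v$,
$$g_m(v)=\int\varphi_m(t)\,d\mu_v(\lambda),\qquad\text{where}\quad t=1+\frac{\lambda-x}{\rho},\quad \varphi_m(t)=1+t+\dots+t^{m-1}.$$
For $|\lambda|\le\rho$ we have $t\in[-1,2]$, and hence $\varphi_m(t)\ge0$.

If $\lambda\in J$, then $t\ge1-\theta$, so $\varphi_m(t)\ge\sum_{k=0}^{m-1}(1-k\theta)\ge m/2$. Therefore
$$g_m(v)\ge\frac m2\,\mu_v(J). \tag{2}$$

If $\lambda\le x$, then $|t|\le1$, so $\varphi_{4m}(t)=(1+t^m+t^{2m}+t^{3m})\varphi_m(t)\le4\varphi_m(t)$. If $\lambda>x$, then $1<t\le2$, so $\varphi_{4m}(t)\le2^{4m}\le2^{8/\theta}$. Therefore
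$$g_{4m}(o)\le4g_m(o)+2^{8/\theta}\mu_o(x,\infty). \tag{3}$$

Combining (2), Lemma 3, (3) and $g_m(o)\ge1$ gives
$$\sum_{v\in B(o,r)}\mu_v(J)\ \le\ \frac2m\sum_{v\in B(o,r)}g_m(v)\ \le\ 4\,\frac{g_{4m}(o)}{g_m(o)}\ \le\ 16+4\cdot2^{8/\theta}\mu_o(x,\infty).\qquad∎$$

### Step 3. Proof of Theorem 1

Let $\rho$ and $r$ be constants for which Theorem 2 applies almost surely. Apply (1) to the function $F(G,u,v)=\mu_u(J)\,\mathbf 1\{v\in B(u,r)\}$. Since $\mu_G(x,\infty)\le2^{-8/\theta}$, Theorem 2 gives
$$\mathbb E\big[\,|B(o,r)|\,\mu_o(J)\big]=\mathbb E\sum_{v\in B(o,r)}\mu_v(J)\le20 .$$
Consequently,
$$\mu_G(J)\le 20/b\qquad\text{whenever } |B(o,r)|\ge b>0\text{ almost surely.} \tag{4}$$

Take $\rho=\Delta w_{\max}$, so that $K=D$. Put $L=\log_D(1/\theta)$ and $r=\lfloor L/3\rfloor$. This choice is allowed, because
$$\sum_{j=1}^rD^{2j}\le rD^{2r}\le D^{3r}\le1/\theta .$$

By connectivity, $|B(o,r)|\ge\min\{r+1,n\}\ge\min\{L/3,n\}$. So (4) gives (a).

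In a $c$-expander, $|B(o,r)|\ge\min\{(1+c)^r,n/2\}$. Since $1+c\ge2^c$ for $0<c\le1$, and $(\ln2)/3>1/5$, we have
$$(1+c)^r\ge2^{cL/3-1}\ge\tfrac12\,\theta^{-c/(5\ln D)} .$$
So (4) gives (b). ∎

This completes the proof of the main theorem. The next two sections give further consequences of the same argument.

## 3. Regular non-amenable graphs

**Corollary 4.** *Let $(G,o)$ be an infinite $d$-regular unimodular random graph with unit weights. Let $\rho$ be the essential supremum of $\|A\|$, suppose that $\rho<d$, and put $\kappa=\frac{\ln d}{\ln\rho}-1>0$. Then for all $\theta>0$,*
$$\mu_G[(1-\theta)\rho,\rho]\le20\,(2\rho^2\theta)^\kappa .$$
*Moreover, for $k\ge1$, the probability $p_{2k}$ that simple random walk from $o$ is at $o$ at time $2k$ satisfies*
$$p_{2k}\le16\,(\rho^2/k)^\kappa\,(\rho/d)^{2k}.$$

The first bound is [FHSZ, Theorem 2.5], with the exponent improved from $\kappa-\varepsilon$ to $\kappa$. The second, applied to a Cayley graph of a non-amenable group, gives [FHSZ, Theorem 1.6].

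*Proof.* We have $\rho^2\ge A^2(o,o)\ge d\ge2$, so the first bound is trivial for $\theta\ge1$. For $\theta<1$, take $x=K=\rho$, and let $r\ge0$ be the largest integer with $\sum_{j=1}^r\rho^{2j}\le1/\theta$. By maximality, $1/\theta<2\rho^{2r+2}$.

The Cauchy–Schwarz inequality gives
$$d^r=\sum_{v\in B(o,r)}A^r(v,o)\le|B(o,r)|^{1/2}\rho^r .$$
Hence
$$|B(o,r)|\ge(d/\rho)^{2r}=\rho^{2r\kappa}\ge(2\rho^2\theta)^{-\kappa}. \tag{5}$$
Since $\mu_G(\rho,\infty)=0$, the first bound follows from (4).

For the second bound, take $\theta=1/(2k)$, so that $m=2k$ and $M=A/\rho$ in Step 2. The numbers $M^j(v,v)$ are nonnegative, and they are nonincreasing along even $j$ because $\|M\|\le1$. Thus $g_m(v)\ge k\,M^{2k}(v,v)$.

Lemma 3 and (3) give $\sum_{v\in B(o,r)}g_m(v)\le8m$, so $\sum_{v\in B(o,r)}M^{2k}(v,v)\le16$. Averaging as in Step 3 and using (5), we obtain
$$(d/\rho)^{2k}p_{2k}=\mathbb E\,M^{2k}(o,o)\le16\,(\rho^2/k)^\kappa .\qquad∎$$

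## 4. Stationary random graphs

Let $(X_k)$ be simple random walk started at $o$, ignoring the weights, and let $P$ be its transition matrix. Following Benjamini and Curien [BC], call $(G,o)$ *stationary* if $(G,X_k)$ has the same law as $(G,o)$ for every $k$. The introduction of [FHSZ] asks for an extension of their theorem to this setting.

**Theorem 5.** *Let $(G,o)$ be an infinite connected stationary random graph with the degree and weight bounds of Section 1. If $x\ge0$, $0<\theta<1$ and $\mu_G(x,\infty)\le2^{-8/\theta}$, then*
$$\mu_G[(1-\theta)x,x]\le\frac{60\Delta}{\log_D(1/\theta)} .$$
*In particular, $\mu_G(x,\infty)=0$ implies $\mu_G(\{x\})=0$.*

*Proof.* Take $J$, $L$ and $r=\lfloor L/3\rfloor$ as in Section 2. For $N\ge1$, define a probability measure $\pi$ and a function $h$ on the vertices by
$$\pi(v)=\frac1N\sum_{k=0}^{N-1}P^k(o,v),\qquad h(v)=\frac{\pi(v)}{\deg v}.$$
For $v\ne o$,
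$$\sum_{u\sim v}h(u)=(\pi P)(v)=\pi(v)+\frac{P^N(o,v)}N\ge h(v)\deg v .$$
So at every vertex other than $o$, the value of $h$ is at most its average over the neighbours.

Let $v\notin B(o,r)$ and $0\le j\le r$. The maximum of $h$ on $B(v,j)$ is attained at some vertex $u_j$ at distance exactly $j$ from $v$. Otherwise every neighbour of a maximizer would lie in $B(v,j)$ and be a maximizer too, which is impossible because $G$ is infinite and connected. Since $\pi(u_j)\ge h(u_j)\ge h(v)\ge\pi(v)/\Delta$, summing over $j$ gives
$$\pi(B(v,r))\ge\frac{r+1}\Delta\,\pi(v)\qquad\text{for all } v\notin B(o,r).$$

Multiply by $\mu_v(J)\in[0,1]$, sum over $v$, and apply Theorem 2 at each vertex $u$:
$$\begin{aligned}
\frac{r+1}\Delta\Big(\sum_v\pi(v)\mu_v(J)-\pi(B(o,r))\Big)
&\le\sum_u\pi(u)\sum_{v\in B(u,r)}\mu_v(J)\\
&\le16+4\cdot2^{8/\theta}\sum_u\pi(u)\,\mu_u(x,\infty).
\end{aligned}$$
Stationarity gives $\mathbb E\sum_v\pi(v)\mu_v=\mu_G$. Taking expectations, we get
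$$\mu_G(J)\le\frac{20\Delta}{r+1}+\mathbb E\,\pi(B(o,r)).$$

Simple random walk on an infinite connected graph is not positive recurrent, so $P^k(o,v)\to0$ for every $v$. By bounded convergence, the last term tends to $0$ as $N\to\infty$. The bound follows because $r+1\ge L/3$. Letting $\theta\to0$ gives the final assertion. ∎
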